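\documentclass[11pt]{article}

\usepackage{microtype}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cOs}{\mathcal{O}^*}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\stage}[2]{\medskip\noindent\textbf{#1} \emph{#2}\medskip}

\begin{document}

\title{Largest chordal and interval subgraphs faster than $2^n$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bliznets, Fomin, Pilipczuk and Villanger proved that a largest induced chordal or interval subgraph of an $n$-vertex graph can be computed in time $\mathcal{O}(2^{\lambda n})$ with $\lambda<1$, and that the same holds for every graph class with four specified properties. We give a short, self-contained proof of their general theorem, using one branching rule and one dynamic programming table. The proof yields an explicit $\lambda$ and extends to the weighted and the connected versions of the problem.
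\end{abstract}

\section{Introduction}

A basic question about an NP-hard problem is whether it can be solved exponentially faster than by exhaustive search~\cite{FK}. Here we consider \textsc{Maximum Induced $\Pi$-Subgraph}: a hereditary graph class $\Pi$ is fixed, and the task is to find a largest set of vertices of the input graph that induces a member of $\Pi$. The problem is NP-hard whenever $\Pi$ is non-trivial~\cite{LY}. If $\Pi$ can be recognized in polynomial time, exhaustive search takes $\cOs(2^n)$ time.\footnote{We write $\cOs(f)$ for $f$ times a polynomial in the input size. The polynomial may depend on $\Pi$.}

Bliznets, Fomin, Pilipczuk and Villanger~\cite{BFPV} beat this bound for all classes with four properties, recalled in Section~\ref{sec:properties}. These include chordal graphs and interval graphs. After disposing of inputs with a large clique, they guess a clique $S$ that cuts an optimal solution into two balanced sides $X_1$ and $X_2$. They then list the candidates for each side and match them by sorting, in the manner of Schroeppel and Shamir~\cite{SS}. Sorting detects \emph{equality}, so this step needs the closed neighbourhoods of $X_1$ and $X_2$ to be nearly complementary. Most of their proof deals with the ways in which this can fail. It involves six interdependent constants, a preliminary elimination of small forbidden subgraphs, an enumeration of connected sets, a degree reduction, and an exchange argument.

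For interval graphs, Fomin, Gaspers, Lokshtanov and Saurabh~\cite{FGLS} later obtained the much better bound $1.875^{n+o(n)}$ by combining monotone local search with a parameterized algorithm of Cao~\cite{Cao}. Their method requires a single-exponential parameterized algorithm for vertex deletion to $\Pi$. Already for chordal graphs, the existence of such an algorithm is open~\cite{Guillemot}. We know of no earlier proof of the general theorem other than the original one.

\smallskip\noindent\textbf{Our results.}
We prove the theorem of~\cite{BFPV} in full generality without examining the structure of the two sides. The only condition linking them is the \emph{containment} $X_2\subseteq V\setminus N[X_1]$, where $V$ is the vertex set of the input graph. A table indexed by all subsets of $V$ would give the best partner of each $X_1$ in one lookup, but it has $2^n$ entries. However, we may assume that $X_2$ occupies at most $2/5$ of $V$, and hence at most $2/5$ of some block of any fixed partition of $V$. We guess $X_2$ on that block, which costs less than one bit per vertex, and build the table on the other vertices only. This is Lemma~\ref{lem:pair}, and it replaces the whole analysis described above.

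The resulting exponent is $\lambda=1-2^{-18}$ for chordal graphs. The saving is still small, but for comparison, the original running time is recorded in~\cite{FGLS} as $(2-\varepsilon)^n$ with $\varepsilon<10^{-20}$. The same proof allows vertex weights. It also finds a largest \emph{connected} induced chordal subgraph, which answers the closing question of~\cite{BFPV}.

We keep the outer frame of~\cite{BFPV}: the separate treatment of a large clique (Case~A below, reproved here), brute force for large solutions, and guessing $S$ before matching the two sides. The branching rule in Case~A is that of Monien and Speckenmeyer~\cite{MS}. The tools behind Lemma~\ref{lem:pair} are also known. The table is the maximization form of the fast zeta transform, which goes back to Yates~\cite{Yates}. Bj\"orklund, Husfeldt, Kaski and Koivisto used this transform to count disjoint pairs of sets~\cite{BHKK09}. To save space, they also ran it on one part of the universe while looping over the subsets of the other~\cite{BHKK11}. Related ways of beating $2^n$ with short lists of sets appear in~\cite{Nederlof,NPSW}, and finding a disjoint pair is studied as low-dimensional \textsc{Orthogonal Vectors}~\cite{DKLW,NW}. Our contribution is to show that an elementary search of this kind suffices here.

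\smallskip\noindent\textbf{Organization.}
Section~\ref{sec:preliminaries} fixes notation, and Section~\ref{sec:properties} states the assumptions on $\Pi$. The theorem is proved in Section~\ref{sec:algo}, and the value of $\lambda$ is computed in Section~\ref{sec:constants}. The two extensions are in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:preliminaries}

Graphs are finite and simple. For a graph $G=(V,E)$ and $X\subseteq V$, we write $G[X]$ for the subgraph induced by $X$, and $N[X]$ for the set of vertices that lie in $X$ or have a neighbour in $X$. Sets $X_1,X_2\subseteq V$ are \emph{anticomplete} if they are disjoint and no edge joins them, that is, if $X_2\cap N[X_1]=\emptyset$. The empty set counts as a clique.

A nonempty graph class $\Pi$ is \emph{hereditary} if it contains all induced subgraphs of its members. A \emph{minimal forbidden graph} for $\Pi$ is a graph outside $\Pi$ all of whose proper induced subgraphs are in $\Pi$.

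We need one standard estimate. Let $h(p)=-p\log_2p-(1-p)\log_2(1-p)$.

\begin{proposition}[Folklore]\label{prop:entropy}
For $0<p\le 1/2$, an $m$-element set has at most $2^{h(p)m}$ subsets of size at most $pm$. In particular, it has at most $2^{34m/35}$ subsets of size at most $2m/5$.
\end{proposition}

\begin{proof}
Select each element independently with probability $p$. A given set of size $k\le pm$ is the outcome with probability $p^k(1-p)^{m-k}\ge 2^{-h(p)m}$, and these probabilities sum to at most $1$. Finally, $h(2/5)<0.971<34/35$.
\end{proof}

These subsets can be listed in polynomial time per subset.

\section{Properties of the graph class}\label{sec:properties}

The assumptions on $\Pi$ are those of~\cite{BFPV}.

\medskip\noindent\textbf{Property (1).} The class $\Pi$ is hereditary, and its members are chordal.

\medskip\noindent\textbf{Property (2).} For some integer $\aleph\ge1$, every minimal forbidden graph for $\Pi$ is connected and has no clique with more than $\aleph$ vertices.

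\medskip\noindent\textbf{Property (3).} Membership in $\Pi$ can be decided in polynomial time.

\medskip\noindent\textbf{Property (4).} Some polynomial-time algorithm $\alg$, whose inputs are pairs $(H,S)$ with $S$ a clique of the graph $H$, has the following two features.
\begin{itemize}
\item[(a)] If $\alg$ accepts $(H_1,S_1)$ and $(H_2,S_2)$, then gluing disjoint copies of $H_1$ and $H_2$ along any bijection between $S_1$ and $S_2$ gives a member of $\Pi$.
\item[(b)] The vertex set of every $H\in\Pi$ can be partitioned into a clique $S$ and two anticomplete sets $X_1,X_2$ such that, for $i=1,2$, we have $|X_i|\le\frac23|V(H)|$ and $\alg$ accepts $(H[X_i\cup S],S)$.
\end{itemize}

Chordal graphs have these properties with $\aleph=2$, where $\alg$ tests chordality. Interval graphs have them with $\aleph=4$, where $\alg$ tests whether $H$ has a path decomposition into cliques whose last bag is $S$. See~\cite[Section~3]{BFPV} for these two examples, which play no role in the proof below.

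\section{The algorithm}\label{sec:algo}

\begin{theorem}[Bliznets, Fomin, Pilipczuk and Villanger~\cite{BFPV}]\label{thm:main}
Let $\Pi$ have Properties (1)--(4). Then \textsc{Maximum Induced $\Pi$-Subgraph} can be solved deterministically on $n$-vertex graphs in time $\cOs(2^{\lambda n})$, where $\lambda<1$ depends only on $\aleph$.
\end{theorem}

Let $G=(V,E)$ be the input graph, and call a set $X\subseteq V$ \emph{feasible} if $G[X]\in\Pi$. Fix a rational constant $\alpha\in(0,1/2)$ with $h(\alpha)<1/35^2$.

\stage{Step 1.}{List all cliques of $G$ with at most $\alpha n$ vertices.}

By Proposition~\ref{prop:entropy}, brute force does this in time $\cOs(2^{h(\alpha)n})$. The list tells us which of the following two cases holds.

\stage{Case A:}{$G$ has a clique $K$ with $\lfloor\alpha n\rfloor$ vertices.}

A minimal forbidden graph meets $K$ in at most $\aleph$ vertices, so we can branch efficiently inside $K$. Put $c=2-2^{-\aleph}$.

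\begin{lemma}\label{lem:clique}
Let $A,B\subseteq V$ be disjoint, with $B$ a clique. In time $\cOs(c^{|B|})$ one can compute a list of feasible sets such that every feasible $X$ with $A\subseteq X\subseteq A\cup B$ is contained in a listed set.
\end{lemma}

\begin{proof}
If $A\cup B$ is feasible, list it and stop. Otherwise, start from $A\cup B$ and delete vertices one at a time for as long as the set can be kept infeasible. The resulting set $F$ induces a minimal forbidden graph. By Property~(2), $F\cap B=\{v_1,\dots,v_j\}$ with $j\le\aleph$.

A feasible set cannot contain $F$, so if it contains $A$, then it omits some $v_i$. We branch on the first omitted vertex: for $i=1,\dots,j$, recurse on
\[
A\cup\{v_1,\dots,v_{i-1}\}\qquad\text{and}\qquad B\setminus\{v_1,\dots,v_i\}.
\]
If $j=0$, nothing is listed. Each node of the recursion tree takes polynomial time, and the depth is at most $|B|$. By induction on $|B|$, there are at most $c^{|B|}$ leaves, because
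\[
\sum_{i=1}^{\aleph}c^{-i}=\frac{1-c^{-\aleph}}{c-1}\le\frac{1-2^{-\aleph}}{c-1}=1.\qedhere
\]
\end{proof}

Apply Lemma~\ref{lem:clique} with $B=K$ to every $A\subseteq V\setminus K$. Every feasible set is contained in a listed one, so a largest listed set is optimal. The running time is
\begin{equation}\label{eq:A}
\cOs\bigl(2^{n-|K|}c^{|K|}\bigr)=\cOs\bigl(2^n(c/2)^{\alpha n}\bigr).
\end{equation}

\stage{Case B:}{$G$ has no clique with $\lfloor\alpha n\rfloor$ vertices.}

Now Step~1 has listed all cliques of $G$, and there are at most $2^{h(\alpha)n}$ of them. We will try each as the separator in Property~(4), and find the two sides by the next lemma, which holds in any graph.

\begin{lemma}\label{lem:pair}
Let $\Z$ be a family of subsets of $V$, each of size at most $2n/5$, given by a polynomial-time membership test. In time $\cOs(2^{(1-1/35^2)n})$ one can find anticomplete sets $X_1,X_2\in\Z$ maximizing $|X_1|+|X_2|$, or report that $\Z$ has no anticomplete pair.
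\end{lemma}

\begin{proof}
Partition $V$ into $35$ blocks whose sizes differ by at most one. For every block $P$ and every $Y\subseteq P$ with $|Y|\le\frac25|P|$, put $Q=V\setminus P$ and perform a \emph{round} consisting of two passes.
\begin{itemize}
\item[(i)] For every $W\subseteq Q$, in order of increasing size, compute a largest set $Z\in\Z$ with $Y\subseteq Z\subseteq Y\cup W$ and store it as $T[W]$. Leave the entry undefined if there is no such set. Any such $Z$ either equals $Y\cup W$ or omits a vertex of $W$. So it suffices to compare $Y\cup W$, if it is in $\Z$, with the defined entries $T[W\setminus\{w\}]$ for $w\in W$.
\item[(ii)] For every $X\in\Z$ with $N[X]\cap Y=\emptyset$, record the pair $\bigl(X,\,T[Q\setminus N[X]]\bigr)$ if this entry is defined.
\end{itemize}
After all rounds, return a recorded pair of largest total size, if there is one.

Every recorded pair is anticomplete, since both $Y$ and $Q\setminus N[X]$ avoid $N[X]$. Conversely, let $X_1,X_2\in\Z$ be anticomplete. As $|X_2|\le\frac25n$, some block $P$ satisfies $|X_2\cap P|\le\frac25|P|$. In the round for this $P$ and $Y=X_2\cap P$ we have
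\[
N[X_1]\cap Y=\emptyset\qquad\text{and}\qquad Y\subseteq X_2\subseteq Y\cup(Q\setminus N[X_1]).
\]
Hence $X_1$ is recorded with a partner at least as large as $X_2$. This proves correctness.

Both passes take time $\cOs(2^{34n/35})$: the first because $|Q|\le 34n/35+1$, and the second by Proposition~\ref{prop:entropy} applied to $V$. By the same proposition applied to the blocks, there are $\mathcal{O}(2^{34n/35^2})$ rounds. The time bound follows from $\frac{34}{35}+\frac{34}{35^2}=1-\frac1{35^2}$.
\end{proof}

The algorithm collects candidates in two further steps and returns a largest one.

\stage{Step 2.}{Test every set of at least $3n/5$ vertices, and keep the feasible ones as candidates.}

\stage{Step 3.}{For every clique $S$ of $G$, apply Lemma~\ref{lem:pair} to
\[
\Z_S=\bigl\{Z\subseteq V\setminus S:\ |Z|\le 2n/5\text{ and $\alg$ accepts }(G[Z\cup S],S)\bigr\}.
\]
If it returns a pair $X_1,X_2$, keep $X_1\cup S\cup X_2$ as a candidate.}

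The candidates of Step~3 are feasible by Property~(4a): since $X_1$ and $X_2$ are anticomplete, $G[X_1\cup S\cup X_2]$ is obtained by gluing $G[X_1\cup S]$ and $G[X_2\cup S]$ along $S$.

Now let $X$ be an optimal solution. If $|X|\ge 3n/5$, then Step~2 finds it. Otherwise, Property~(4b) splits $X$ into a clique $S$ and two anticomplete sets of size at most $\frac23\cdot\frac35n=\frac25n$, both of which belong to $\Z_S$. For this $S$, Step~3 produces a candidate at least as large as $X$.

Step~2 takes time $\cOs(2^{34n/35})$, by Proposition~\ref{prop:entropy} applied to complements. So Case~B is dominated by Step~3, which takes time
\begin{equation}\label{eq:B}
\cOs\bigl(2^{(h(\alpha)+1-1/35^2)n}\bigr).
\end{equation}
Since $c<2$ and $h(\alpha)<1/35^2$, both \eqref{eq:A} and \eqref{eq:B} are $\cOs(2^{\lambda n})$ for some $\lambda<1$ depending only on $\aleph$. This proves Theorem~\ref{thm:main}.\qed

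\section{Summary of the choice of constants}\label{sec:constants}

The only constant left to choose is $\alpha$, and we may take $\alpha=2^{-15}$. Indeed,
\[
h(\alpha)\le\alpha\log_2(e/\alpha)<17\cdot2^{-15}\qquad\text{and}\qquad 1/35^2>26\cdot2^{-15},
\]
so \eqref{eq:B} is $\cOs(2^{(1-2^{-12})n})$. In \eqref{eq:A} we have $\log_2(c/2)=\log_2(1-2^{-\aleph-1})\le-2^{-\aleph-1}$. Therefore Theorem~\ref{thm:main} holds with
\[
\lambda=1-2^{-\aleph-16}.
\]
We have made no attempt to optimize this value.

\section{Conclusion}\label{sec:conclusion}

The proof used neither the chordality in Property~(1) nor the connectedness in Property~(2). It also never modified an optimal solution, and this makes it easy to change the objective.

\begin{theorem}\label{thm:ext}
Let $\Pi$ have Properties (1)--(4), and let $\lambda=1-2^{-\aleph-16}$. Given an $n$-vertex graph with nonnegative integer vertex weights, one can find in time $\cOs(2^{\lambda n})$ both a heaviest induced subgraph in $\Pi$ and a heaviest connected induced subgraph in $\Pi$.
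\end{theorem}

\begin{proof}
For the first problem, choose a heaviest set or pair wherever the algorithm chose a largest one. All size thresholds still refer to cardinality, and the analysis is unchanged.

For the second problem we make some further changes. In Case~A, return a heaviest component of a graph induced by a listed set. Such components are feasible, and every connected feasible set lies in one of them. In Step~2, keep only connected sets. In Step~3, use only nonempty cliques $S$, and admit $Z$ to $\Z_S$ only if, in addition, $G[Z\cup S]$ is connected. All candidates are then connected.

It remains to check that Step~3 loses no solution. Let $X\neq\emptyset$ be connected and feasible, and split it into $X_1,S,X_2$ by Property~(4b). Neither $X_1$ nor $X_2$ is all of $X$, so connectivity forces $S\ne\emptyset$. Moreover, every component of $G[X_i]$ has a neighbour in the clique $S$. Thus $G[X_i\cup S]$ is connected for $i=1,2$, as required.
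\end{proof}

Two questions remain. Like the algorithm of~\cite{BFPV}, ours uses exponential space; can Theorem~\ref{thm:main} be obtained in polynomial space? And can the bound $\aleph$, which is used only in Case~A, be dispensed with?

\end{document}
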